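\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newcommand{\Pb}{\bar{\Phi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Stopping a Sequential Multiple Assignment Randomized Trial for the Best Strategy with Two-Arm Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential multiple assignment randomized trial (SMART) should be able to stop as soon as one adaptive treatment strategy is shown to be the best. The usual boundaries for this decision grow with the number of options compared. We show, in the standard normal model for accumulating data, that they need not. Take any monotone sequential two-arm test of one-sided level $\alpha$, and declare an option best once it has beaten each rival, possibly at different analyses. If no comparison uses more information on the rival than on the candidate, the probability of a wrong declaration is at most an explicit constant $\kappa(\alpha)$. This holds for any number of options and under any response-adaptive randomization, dropping of arms and stopping. Here $\kappa(0.025)\approx0.034$ and $\kappa(\alpha)/\alpha\to1$ as $\alpha\to0$, and the constant is the exact worst case of the expected number of false winners. The information condition is also sharp: if rivals may have $\lambda>1$ times the candidate's information, then $k$ options require a critical value of asymptotically $(\sqrt\lambda-1)\sqrt{2\log k/(\lambda+1)}$. In a SMART with any number of stages, the error therefore needs to be divided only among the decision points of a single strategy.
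\end{abstract}

\section{Introduction}
\label{s:intro}

An adaptive treatment strategy (ATS) recommends a treatment at each stage of care according to the patient's earlier treatments and responses. A sequential multiple assignment randomized trial (SMART) evaluates many such strategies at once \citep{murphy}, usually with the aim of finding the best one. The number of strategies multiplies with the options at each stage, and the trials are long, so both multiplicity and early stopping matter.

\citet{wu} introduced interim monitoring for SMARTs through a global chi-square test, followed upon rejection by the multiple comparison procedure of \citet{ertefaie}. \citet{manschot} extended interim analyses to patients with incomplete trajectories. \citet{wu} noted that investigators may prefer to stop only when one ATS is clearly better than all the others, and they left this problem for future work.

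The standard solution compares the apparent winner with each of its $k-1$ rivals at level $\alpha/(k-1)$. This factor appears in the stopping thresholds for best-arm identification that are valid under every sampling rule \citep{gk,kk}; \citet{deheide} reviews where it enters. It can be avoided by particular sampling algorithms, whose guarantees hold up to constant factors \citep{jamieson,aronow}, or moved entirely onto the leading arm \citep{simchowitz}. For a single analysis of a fixed design, by contrast, unadjusted two-sided tests suffice to verify the winner \citep{gutmann,hung,sood}. Those results use the fact that a single data set has only one leader. In a monitored trial the leader changes, sample sizes depend on the outcomes, and different rivals are beaten at different times.

In this study we determine the cost of multiplicity for such trials. It is bounded, and negligible at small levels, provided that the candidate is at least as well measured as the rival in each comparison. It is unbounded if rivals may be better measured by any fixed factor. The proof shows that a fixed-sample $z$-test is the least favorable of all monotone sequential tests, which reduces the problem to counting the records of a normal sequence.

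Section \ref{s:method} describes the model and the comparison theorem. Section \ref{s:main} gives the stopping rule and its error bounds. Section \ref{s:num} evaluates the constants and illustrates the savings, and Section \ref{s:discuss} discusses limitations. Proofs are in the appendices.

\section{SMART Design and Pairwise Inference}
\label{s:method}

\subsection{Notation}

We consider a SMART with finitely many stages, treatments and response categories. A \emph{decision point} $h$ is a history of treatments and responses at which a patient is randomized, and $k_h$ is the number of options there. A \emph{continuation} $g$ of option $a$ at $h$ specifies the treatments at the later decision points that the patient may reach. At the last stage there is only the empty continuation. Let $\mu(h,a,g)$ be the mean outcome of a patient with history $h$ who receives $a$ and then follows $g$. Larger outcomes are better, and we put
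\[
\theta(h,a)=\max_g\mu(h,a,g).
\]

A strategy $d$ chooses an option $d(h)$ at each point of the set $\cH(d)$ of decision points reachable under $d$. The best strategy $d^*$ maximizes $\theta(h,\cdot)$ at each $h$. Ties are broken in advance, and we count the declaration of any $d\neq d^*$ as an error. In the eight-strategy design of \citet{wu}, $\cH(d)$ has three elements: trial entry, response and non-response.

Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, $\Pb=1-\Phi$, $\Pb(z_\alpha)=\alpha$, and $\xi\sim N(0,1)$.

\subsection{Observed data and estimators}
\label{s:data}

We use the normal model of group sequential theory, in a form that allows the design to depend on the data. Let $u\geq0$ index the accumulating data, with filtration $(\mathcal F_u)$. Each triple $(h,a,g)$ has a score $S_{hag}(u)$ and an information $I_{hag}(u)$, both continuous, adapted and zero at $u=0$. We assume that the processes $W_{hag}=S_{hag}-\mu(h,a,g)I_{hag}$ are local martingales with
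\begin{equation}
\label{model}
\langle W_{hag}\rangle=I_{hag},\qquad \langle W_{hag},W_{hbg'}\rangle=0\quad(a\neq b).
\end{equation}
The second condition holds because different options at $h$ are given to different patients. Continuations of the same option may be arbitrarily correlated. No other restriction is placed on the information processes, so the model includes response-adaptive randomization at every stage and the dropping or resumption of arms. By a \emph{design} we mean any specification of these processes.

At the last stage, model (\ref{model}) is exact for normal outcomes with known variances, by embedding the observations in Brownian motions. At earlier stages it is the large-sample model for inverse probability weighted scores in which each patient is weighted by the inverse variance of his or her contribution.

The \emph{estimate at information $s$} is the ratio $S/I$ at the moment when $I$ reaches $s$. It is unavailable if $I$ never reaches $s$. For each option we also define a \emph{working estimate}. Choose any predictable continuation $g(u)$, such as the one that currently looks best, and form the same ratio from
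\begin{equation}
\label{working}
S_{ha}(u)=\sum_g\int_0^u 1\{g(v)=g\}\,dS_{hag}(v),\qquad
I_{ha}(u)=\sum_g\int_0^u 1\{g(v)=g\}\,dI_{hag}(v).
\end{equation}
Each patient thus contributes to a continuation selected from earlier data, as in the online estimator of \citet{luedtke}. At the last stage the working estimate is the ordinary one.

\subsection{Hypothesis testing}
\label{s:test}

A pairwise test compares a candidate with a rival at a countable set $G$ of information pairs $(s,t)\in(0,\infty)^2$. Let $D(s,t)$ be the candidate's estimate at information $s$ minus the rival's estimate at information $t$. Typically the candidate \emph{beats} the rival if, for some available pair,
\begin{equation}
\label{wald}
Z(s,t)=\frac{D(s,t)}{\sqrt{1/s+1/t}}>c(s,t).
\end{equation}
More generally, a \emph{monotone test} is a Borel set $\cR\subset\mathbb R^G$ that is closed under increasing any entries. The candidate beats the rival if every array that agrees with the available entries of $D$ lies in $\cR$. This covers the boundaries of \citet{pocock} and \citet{obf}, error spending, sequential probability ratio tests, and binding futility boundaries.

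For two paths $x,y$, write $D[x,y]$ for the array $\{x(s)/s-y(t)/t\}_{(s,t)\in G}$. With $B,B'$ independent standard Brownian motions, the \emph{level} of the test is
\[
\alpha=\Pr(D[B,B']\in\cR)\in(0,1).
\]
For (\ref{wald}), this is the null probability of a crossing anywhere on $G$. We say that the test has \emph{ratio} $\lambda$ if $t\leq\lambda s$ on $G$. A conventional group sequential test with equal information in its two arms has ratio 1, and $\alpha$ is its usual one-sided level. The ratio restricts the analysis and not the design, since a rival with surplus information can be evaluated at an earlier information level.

Comparisons of one candidate with several rivals are dependent through the candidate's data. The dependence is described by the conditional rejection probability $p(x)=\Pr(D[x,B']\in\cR)$. For the fixed-sample $z$-test at a single pair $(s,\lambda s)$, $p(B)$ is distributed as
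\begin{equation}
\label{Pi}
\Pi_{\lambda,\alpha}=\Phi\big(\sqrt\lambda\,\xi-\sqrt{1+\lambda}\,z_\alpha\big).
\end{equation}

\begin{theorem}
\label{t:order}
For every monotone test of level $\alpha$ and ratio $\lambda$, and every convex, continuously differentiable function $\psi$ on $[0,1]$,
\[
E\,\psi\{p(B)\}\leq E\,\psi(\Pi_{\lambda,\alpha}).
\]
\end{theorem}

The proof is given in Appendix A. When $s=t$ on $G$ and $\psi$ is an integer power, the inequality is a case of the theorem of \citet{im} on exchangeable Gaussian vectors. The additional step here is a rearrangement argument that lets the two estimates be taken at unrelated information times.

\section{Stopping for the Best Strategy}
\label{s:main}

Fix a decision point $h$ with $k$ options and a monotone test. Label the options so that $\theta(h,1)\geq\dots\geq\theta(h,k)$, with $d^*(h)=1$. We say that $a$ \emph{defeats} $b$ if the working estimate of $a$ beats the estimate of $(h,b,g)$ for every continuation $g$. Option $a$ \emph{wins} if it defeats every other option. The rejections may occur at different times. Let $V$ be the number of options $a\neq1$ that ever win. Whatever rule is used to stop the trial, the probability of declaring a wrong winner is at most $\Pr(V\geq1)\leq E(V)$.

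\begin{theorem}
\label{t:main}
For every monotone test of level $\alpha$ and ratio $\lambda$, all means and every design,
\begin{equation}
\label{main}
E(V)\leq\kappa_{k,\lambda}(\alpha):=\sum_{n=1}^{k-1}E\big(\Pi_{\lambda,\alpha}^{\,n}\big).
\end{equation}
For each $k$, $\lambda$ and $\alpha$, the right side is the supremum of $E(V)$ over such tests, means and designs. In particular, for ratio 1 and any number of options,
\begin{equation}
\label{kappa}
E(V)\leq\kappa(\alpha):=\int_{-\infty}^{\infty}\phi\big(y+\sqrt2\,z_\alpha\big)\frac{\Phi(y)}{\Pb(y)}\,dy .
\end{equation}
Moreover, for ratio 1 and $1\leq r<k$, the expected number of options outside the true top $r$ that ever defeat at least $k-r$ others is at most $r\kappa(\alpha)$.
\end{theorem}

The proof is given in Appendix B. The idea is that a false winner of true rank $n+1$ must defeat all $n$ better options, whereas the Bonferroni bound uses only the comparison with the best one. By Theorem \ref{t:order}, for ratio 1 this is no more likely than that the $(n+1)$th term of a standard normal sequence exceeds all earlier terms by $\delta=\sqrt2z_\alpha$. Such terms are called $\delta$-records \citep{gouet}, and $\kappa(\alpha)$ is their expected total number after the first term. A normal sequence has infinitely many records, but only finitely many with a fixed positive margin.

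\subsection{Efficacy boundaries and the number of options}
\label{s:boundaries}

The next theorem shows that $\kappa(\alpha)$ is close to $\alpha$, and that 1 is the largest ratio for which a bound free of $k$ exists.

\begin{theorem}
\label{t:phase}
(a) For $\alpha<1/2$, $\kappa(\alpha)$ is finite. The ratio $\kappa(\alpha)/\alpha$ is nondecreasing in $\alpha$ and tends to 1 as $\alpha\to0$. For $\alpha\leq0.025$, $\kappa(\alpha)<1.6\,\alpha$.

(b) Let $\lambda>1$, $\rho>0$ and $\alpha_k=\Pb(\rho\sqrt{2\log k})$, and put
\[
\rho_\lambda=\frac{\sqrt\lambda-1}{\sqrt{\lambda+1}} .
\]
As $k\to\infty$, the supremum of $\Pr(V\geq1)$ over means, designs and monotone tests of level $\alpha_k$ and ratio $\lambda$ tends to 0 if $\rho>\rho_\lambda$, and to 1 if $\rho<\rho_\lambda$.
\end{theorem}

The proof is given in Appendix C. Two nearly equal arms already produce an error probability of nearly $\alpha$. By part (a), the worst error probability over all $k$ is therefore asymptotically the same as for $k=2$, as $\alpha\to0$. In part (b), $\rho_\lambda$ increases from 0 to 1 as $\lambda$ increases from 1 to $\infty$. The value $\rho=1$ corresponds to the Bonferroni correction, which is thus needed in full only when rivals can be measured arbitrarily better than the candidate.

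Any tabulated two-arm boundary with $s=t$ can be used in (\ref{kappa}). For monitoring without a horizon and with unequal information, one may use (\ref{wald}) on all rational pairs $t\leq s$, with $x>1$ and
\begin{equation}
\label{mix}
c(s,t)^2=(1+1/t)\{2\log x+\log(1+s)+\log(1+t)\}.
\end{equation}
Its level is at most $(1+\log x)/x$. To see this, let $Q(s)=(1+s)^{-1/2}\exp[B(s)^2/\{2(1+s)\}]$, and define $Q'$ from $B'$ in the same way. Under the null, $Z^2\leq B(s)^2/s+B'(t)^2/t$, so a crossing implies $\sup Q\cdot\sup Q'>x$. Both processes are positive martingales starting at 1. Their suprema are therefore stochastically bounded by the reciprocals of independent uniform variables, which gives the stated level.

\subsection{Identifying the best ATS}
\label{s:ats}

At each decision point $h$, choose a monotone test of level $\alpha_h$ and ratio 1. The stopping rule is the following.
\begin{quote}
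The trial may stop and declare $d$ the best ATS once $d(h)$ has won at every $h\in\cH(d)$.
\end{quote}

\begin{theorem}
\label{t:smart}
For any number of stages and treatments, all means and every design,
\[
\Pr(\text{some $d\neq d^*$ ever satisfies the rule})\leq\sum_{h\in\cH(d^*)}\kappa_{k_h,1}(\alpha_h)\leq\sum_{h\in\cH(d^*)}\kappa(\alpha_h).
\]
\end{theorem}

The proof is given in Appendix B, with an example showing that the sum over decision points cannot be removed for this rule. If each strategy has at most $H$ decision points, a common level $\alpha$ gives overall error at most $H\kappa(\alpha)$. The number $H$ depends on the stages and response categories, but not on the number of treatments offered.

The rule does not require the comparisons within inferior branches to be resolved. Suppose that the best option is unique at each $h\in\cH(d^*)$, that all informations tend to infinity, and that the working estimate of $d^*(h)$ draws a fraction tending to 1 of its information from a best continuation. Then the relevant statistics $Z(t,t)$ grow like $\sqrt t$, by the law of large numbers. With boundary (\ref{mix}), $d^*$ therefore eventually satisfies the rule with probability 1.

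\subsection{Direct comparison of overlapping strategies}
\label{s:overlap}

With fixed randomization probabilities, one may prefer to compare the usual estimates of whole strategies at common looks $t_1<\dots<t_M$, as in the setting of \citet{wu}. Let there now be $k$ strategies with means $\mu_1\geq\dots\geq\mu_k$ and estimates $\hat\mu_i(t)=\mu_i+X_i(t)/t$. Here $X$ is a $k$-dimensional Brownian motion whose covariance may be singular. Put $\sigma_{ij}^2=\mathrm{var}\{X_i(1)-X_j(1)\}$, and assume that $\sigma_{ij}>0$ for $i\neq j$ and
\begin{equation}
\label{triangle}
\sigma_{jl}^2\leq\sigma_{ij}^2+\sigma_{il}^2\quad\text{for all }i,j,l .
\end{equation}

Condition (\ref{triangle}) holds for the normalized inverse probability weighted estimators when the strategy means are equal, and hence for the limiting covariance under local alternatives. Indeed, each influence function is then a sum of terms indexed by the treatment paths of the strategy, and terms for different paths have disjoint supports. So $\sigma_{ij}^2$ is the total weight of the paths that belong to exactly one of the two strategies, which is a metric.

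Say that $i$ beats $j$ if $\sqrt{t_m}\{\hat\mu_i(t_m)-\hat\mu_j(t_m)\}/\sigma_{ij}>c_m$ for some $m$, where $c_1,\dots,c_M$ is a boundary of one-sided level $\alpha$. Let $V$ be the number of strategies $i\neq1$ that beat all others, and let $L=\max_{i\neq j}\sigma_{ij}/\min_{i\neq j}\sigma_{ij}$.

\begin{theorem}
\label{t:overlap}
Under (\ref{triangle}), if $z=z_\alpha\geq2$, then
\[
E(V)\leq\alpha+(7L+z)\exp\left\{-\frac{z^2}{2}-\frac{z(z-1)}{8L^2}\right\}.
\]
Thus, for bounded $L$, $E(V)\leq\{1+o(1)\}\alpha$ as $\alpha\to0$, uniformly in the number of strategies, their means and covariance, and the number and timing of the looks.
\end{theorem}

The proof is given in Appendix D. Unlike (\ref{kappa}), this bound is too crude for use at conventional levels. It shows that overlap between strategies does not bring back a dependence on their number.

\section{Numerical Illustration}
\label{s:num}

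Numerical integration of (\ref{kappa}) gives
\[
\kappa(0.01)\approx0.012,\qquad\kappa(0.025)\approx0.034,\qquad\kappa(0.05)\approx0.077 .
\]
Since $\kappa(\alpha)/\alpha$ is nondecreasing, pairwise level $\alpha=0.03$ keeps the error at one decision point below $0.05$ for every $k$.

To see the effect on sample size, consider a last-stage decision point and the test that rejects when $tD(t,t)>(2/\Delta)\log(1/\alpha)+\Delta t/2$ for some rational $t$. By the standard formulas for a linear boundary, it has level $\alpha$, and an option that is better by $\Delta$ beats its rival at expected information $4\log(1/\alpha)/\Delta^2$. The information needed on all rivals together is therefore of order $k$ with the present calibration, and of order $k\log k$ with the Bonferroni calibration. Table \ref{tab} compares the two.

\begin{table}[ht]
\caption{Calibration for overall error $0.05$ at one decision point. Information is the expected amount per rival, in units of $\Delta^{-2}$.}
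\label{tab}
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & Theorem \ref{t:main} & \multicolumn{4}{c}{Bonferroni}\\
\cmidrule(lr){2-2}\cmidrule(lr){3-6}
Number of options & any & 4 & 8 & 32 & 100\\
\midrule
Pairwise level $\alpha$ & 0.03 & 0.0167 & 0.0071 & 0.0016 & 0.0005\\
$z_\alpha$ & 1.88 & 2.13 & 2.45 & 2.95 & 3.29\\
Information & 14.0 & 16.4 & 19.8 & 25.7 & 30.4\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

For a full trial, take the two-stage design of \citet{wu} with $q$ initial treatments, $q$ treatments for responders and $q$ for non-responders. It embeds $q^3$ strategies, each with three decision points. By Theorems \ref{t:phase} and \ref{t:smart}, two-arm boundaries at one-sided level $0.01$ give an overall error below $0.048$, and numerically at most about $0.036$. This holds for every $q$ and under adaptive randomization at both stages. When $q=2$, the first bound in Theorem \ref{t:smart} is just a union bound over the three decision points; the gain from Theorem \ref{t:main} begins at $q=3$.

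\section{Discussion}
\label{s:discuss}

Ordinary two-arm boundaries, with a small correction that does not depend on the number of options, suffice to stop a trial for a winner. The guarantee does not depend on how allocation was adapted, so a monitoring committee can drop or favor treatments without recalibrating the boundaries. The analysis must avoid comparing a candidate with a better measured rival. Otherwise a design can freeze the luckiest of many arms while its rivals regress to their means, which is the mechanism behind Theorem \ref{t:phase}(b).

The guarantee concerns the final declaration. It does not control the familywise error of the individual pairwise rejections, and it does not protect the best treatment from being dropped. An aggressive design may therefore end without a winner. We have not determined which design minimizes the expected sample size. The constant in Theorem \ref{t:main} is exact for the expected number of false winners; for the error probability we have shown that it is exact only to first order in $\alpha$.

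All results are proved in the normal model. For other outcome distributions or estimated variances they are large-sample approximations, and we do not claim that the approximation is uniform in $k$. Theorem \ref{t:smart} also relies on the working estimate (\ref{working}). A version of Theorem \ref{t:overlap} with sharp constants, or one that allows adaptive randomization, remains open.

\section*{Appendix A: Proof of Theorem \ref{t:order}}

Let $\mathbb H$ be the space of absolutely continuous functions $\eta$ on $[0,\infty)$ with $\eta(0)=0$ and $\|\eta\|^2=\int_0^\infty\dot\eta^2<\infty$. We use two standard facts about a Borel set $A$ of paths with $\Pr(B\in A)=\Phi(v)$, $v\in[-\infty,\infty]$. The Cameron--Martin formula and the Neyman--Pearson lemma give
\begin{equation}
\label{NP}
\Pr(B-\eta\in A)\leq\Phi(v+\|\eta\|),\qquad\eta\in\mathbb H .
\end{equation}
The Gaussian isoperimetric inequality \citep{borell} states that every Borel set containing $\{x+\eta:x\in A,\|\eta\|\leq r\}$ has probability at least $\Phi(v+r)$. The same holds for a standard normal vector with the Euclidean norm.

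\emph{Step 1: a shift of the candidate can be matched by a shift of the rival.} Given $\eta\in\mathbb H$, let $w$ be the nonincreasing rearrangement of $|\dot\eta|$ on $(0,\infty)$, and let $\hat\eta(s)=\int_0^sw$. Then $\|\hat\eta\|=\|\eta\|$, $\hat\eta\geq\eta$, and $\hat\eta(s)/s$ is nonincreasing. Put $\tilde\eta(t)=\lambda\hat\eta(t/\lambda)$, so that $\|\tilde\eta\|=\sqrt\lambda\,\|\eta\|$. Whenever $t\leq\lambda s$,
\[
\frac{\tilde\eta(t)}{t}=\frac{\hat\eta(t/\lambda)}{t/\lambda}\geq\frac{\hat\eta(s)}{s}\geq\frac{\eta(s)}{s}.
\]
Hence $D[x+\eta,y]\leq D[x,y-\tilde\eta]$ entrywise on $G$, for all paths $x,y$.

\emph{Step 2: a Lipschitz bound.} Let $A_x=\{y:D[x,y]\in\cR\}$. By Step 1 and the monotonicity of $\cR$, we have $p(x+\eta)\leq\Pr(B'-\tilde\eta\in A_x)$. By (\ref{NP}), the function $f=\Phi^{-1}\circ p$, with values in $[-\infty,\infty]$, satisfies
\begin{equation}
\label{lip}
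f(x+\eta)\leq f(x)+\sqrt\lambda\,\|\eta\| .
\end{equation}
For $s=t$ this is the familiar Lipschitz property of Gaussian smoothing \citep{bl}.

\emph{Step 3: a single crossing.} Let $F(v)=\Pr\{f(B)\leq v\}$ for real $v$. By (\ref{lip}) and the isoperimetric inequality,
\[
F(v+\sqrt\lambda\,r)\geq\Phi[\Phi^{-1}\{F(v)\}+r],\qquad r\geq0 .
\]
The distribution function $F_0$ of $\sqrt\lambda\,\xi-\sqrt{1+\lambda}\,z_\alpha$ satisfies this with equality. So if $F(v)\geq F_0(v)$ at some $v$, the same is true at all larger $v$. Consequently there is $u_0\in[0,1]$ such that
\[
\Gamma(u)=\Pr\{p(B)>u\}-\Pr(\Pi_{\lambda,\alpha}>u),\qquad0<u<1,
\]
is nonnegative for $u<u_0$ and nonpositive for $u>u_0$. Both variables have mean $\alpha$, so $\int_0^1\Gamma=0$. Since $\psi'$ is nondecreasing,
\[
E\,\psi\{p(B)\}-E\,\psi(\Pi_{\lambda,\alpha})=\int_0^1\{\psi'(u)-\psi'(u_0)\}\Gamma(u)\,du\leq0 .\qquad\square
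\]

\section*{Appendix B: Proofs of Theorems \ref{t:main} and \ref{t:smart}}

\emph{The upper bound.} Write $\theta_a=\theta(h,a)$ and fix $a\geq2$. For each $b<a$, fix a continuation $g_b$ with $\mu(h,b,g_b)=\theta_b$, and let $W_b=W_{hbg_b}$. Let
\[
W_a(u)=\sum_g\int_0^u1\{g(v)=g\}\,dW_{hag}(v).
\]
The indicators have disjoint supports, so $\langle W_a\rangle=I_{ha}$. By (\ref{model}), $W_1,\dots,W_a$ are pairwise orthogonal continuous local martingales. Knight's theorem \citep[Chapter V, Theorems 1.9 and 1.10]{ry} provides, on an extension of the probability space, \emph{independent} standard Brownian motions $B_1,\dots,B_a$ with $W_j=B_j(\langle W_j\rangle)$.

Since $\mu(h,a,g)\leq\theta_a$ for all $g$, the working estimate of $a$ at information $s$ is at most $\theta_a+B_a(s)/s$. The estimate of $(h,b,g_b)$ at information $t$ equals $\theta_b+B_b(t)/t$, and $\theta_b\geq\theta_a$. Every available entry of their difference array is therefore at most the corresponding entry of $D[B_a,B_b]$. Fill in the unavailable entries from $D[B_a,B_b]$. If $a$ defeats $b$, the completed array lies in $\cR$, and by monotonicity the event
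\[
E_b=\{D[B_a,B_b]\in\cR\}
\]
occurs. Given $B_a$, the events $E_1,\dots,E_{a-1}$ are independent, each with probability $p(B_a)$. By Theorem \ref{t:order},
\[
\Pr(a\text{ ever wins})\leq E\{p(B)^{a-1}\}\leq E(\Pi_{\lambda,\alpha}^{\,a-1}).
\]
Summing over $a$ proves (\ref{main}). For $\lambda=1$, the infinite sum is $E\{\Pi_{1,\alpha}/(1-\Pi_{1,\alpha})\}=\kappa(\alpha)$, which proves (\ref{kappa}).

\emph{The top $r$.} If $a$ defeats at least $k-r$ others, then at most $r-1$ of the events $E_1,\dots,E_{a-1}$ fail. In independent trials with success probability $p$, let $T$ be the time of the $r$th failure. Then
\[
\sum_{a>r}\Pr(T>a-1)=E(T)-r=\frac{rp}{1-p}=r\sum_{n\geq1}p^n .
\]
Averaging over $p=p(B)$ and applying Theorem \ref{t:order} to each term gives the bound $r\kappa(\alpha)$.

\emph{Sharpness.} Take a last-stage decision point with $I_a(u)=u$ and $S_a(u)=\theta_au+B_a(u)$, where $\theta_a=-aN^{-1/4}$ and $N\to\infty$. Use test (\ref{wald}) on $G=\{(1,\lambda),(N,\lambda N)\}$. Set the second boundary to $N^{1/8}$, and choose the first so that the level is $\alpha$. The first boundary then tends to $z_\alpha$.

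For $a<b$, the statistic of $a$ against $b$ at the second look has variance 1 and mean at least $N^{1/4}\sqrt{\lambda/(1+\lambda)}$. So, with probability tending to 1, every option defeats all worse options. The probability that $a$ defeats all better options at the first look tends to
\[
\Pr\big\{B_a(1)-B_b(\lambda)/\lambda>z_\alpha\sqrt{1+1/\lambda}\ \text{ for all }b<a\big\}=E(\Pi_{\lambda,\alpha}^{\,a-1}).
\]
Hence $\liminf E(V)\geq\kappa_{k,\lambda}(\alpha)$. This completes the proof of Theorem \ref{t:main}. $\square$

\emph{Proof of Theorem \ref{t:smart}.} Suppose that $d\neq d^*$ satisfies the rule. Follow both strategies from trial entry to a decision point $h$ at which they first disagree. Then $h\in\cH(d)\cap\cH(d^*)$, and the option $d(h)\neq d^*(h)$ has won at $h$. The set $\cH(d^*)$ is not random, so a union bound and Theorem \ref{t:main} give the result. $\square$

To see that the sum is needed, consider a trial with one initial treatment and several response categories $h$, each with two options and independent data. Use the sharpness construction at each $h$. The better option wins with probability tending to 1, and the worse option wins with probability tending to $\alpha_h$. The probability in Theorem \ref{t:smart} thus tends to $1-\prod_h(1-\alpha_h)$.

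\section*{Appendix C: Proof of Theorem \ref{t:phase}}

Let $m=\phi/\Pb$ be the normal hazard. We use the standard bounds $0<m'<1$, and $m(y)\leq1+y$ for $y\geq0$.

(a) With $\delta=\sqrt2z_\alpha>0$,
\[
\kappa(\alpha)=e^{-\delta^2/2}\int e^{-\delta y}\Phi(y)m(y)\,dy,\qquad
\alpha=e^{-\delta^2/2}\int e^{-\delta y}\Phi(y)\phi(y)\,dy .
\]
The first integral is finite, because $\Phi m\leq\phi$ for $y\leq0$ and $\Phi m\leq1+y$ for $y\geq0$. The ratio $\kappa(\alpha)/\alpha$ is the mean of the increasing function $1/\Pb\geq1$ under the density proportional to $e^{-\delta y}\Phi(y)\phi(y)$. These laws decrease stochastically in $\delta$, so the ratio is nondecreasing in $\alpha$.

For fixed $y_0<0$, splitting the integral at $y_0$ gives
\[
\kappa(\alpha)\leq\frac{\alpha}{\Pb(y_0)}+e^{-\delta^2/2+\delta|y_0|}\int_0^\infty e^{-\delta v}(1+v)\,dv .
\]
Since $\alpha=e^{-\delta^2/4+o(\delta^2)}$, the second term is $o(\alpha)$ as $\alpha\to0$. Letting $y_0\to-\infty$ shows that $\kappa(\alpha)/\alpha\to1$.

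For the explicit bound, note that $\Phi$ is log-concave and $(\log m)''=m'-1<0$. The tangent to $\log(\Phi m)$ at zero gives $\Phi(y)m(y)\leq\phi(0)e^{by}$ with $b=\sqrt{8/\pi}$. Also $\int e^{-cy}\Phi(y)\,dy=e^{c^2/2}/c$ for $c>0$. Hence, for $\delta>b$,
\[
\kappa(\alpha)-\alpha=e^{-\delta^2/2}\int e^{-\delta y}\Phi(y)^2m(y)\,dy\leq\frac{\phi(0)\exp(b^2/2-b\delta)}{\delta-b}.
\]
At $\alpha=0.025$ we have $\delta>2.77$, and the right side is less than $0.015$. So $\kappa(0.025)<0.04$, and the monotonicity of the ratio gives $\kappa(\alpha)<1.6\,\alpha$ for $\alpha\leq0.025$.

(b) Put $\ell=\sqrt{2\log k}$. Suppose first that $\rho>\rho_\lambda$, which means that $x_0=(1+\rho\sqrt{1+\lambda})/\sqrt\lambda>1$. Let $Y=\sqrt\lambda\,\xi-\rho\sqrt{1+\lambda}\,\ell$. By (\ref{main}),
\[
\Pr(V\geq1)\leq E\min\{k,\Phi(Y)/\Pb(Y)\}.
\]
The event $\{Y\leq0\}$ contributes at most $2E\Phi(Y)=2\alpha_k$. The event $\{Y>\ell\}=\{\xi>x_0\ell\}$ contributes at most $k^{1-x_0^2}$. The remaining values of $\xi$ form an interval of length $\ell/\sqrt\lambda$, on which
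\[
\phi(\xi)/\Pb(Y)\leq(1+\ell)\exp\{(Y^2-\xi^2)/2\}.
\]
Since $\lambda>1$, $Y^2-\xi^2$ is a convex function of $\xi$. Its values at the two endpoints are $-\rho^2(1+1/\lambda)\ell^2$ and $-(x_0^2-1)\ell^2$. All three contributions therefore tend to zero.

Now suppose that $\rho<\rho_\lambda$. Take a last-stage decision point with $I_a(u)=u$, $\theta_1=1/k$ and all other means zero, and use the $z$-test at the single pair $(1,\lambda)$. The largest estimate at information 1 among the options $a\geq2$ is $\{1+o_p(1)\}\ell$. The largest of all estimates at information $\lambda$ is $\{1+o_p(1)\}\ell/\sqrt\lambda$. Every statistic of the option attaining the first maximum is thus at least
\[
\frac{1-\lambda^{-1/2}+o_p(1)}{\sqrt{1+1/\lambda}}\,\ell=\{\rho_\lambda+o_p(1)\}\ell ,
\]
and this option wins with probability tending to 1. $\square$

\section*{Appendix D: Proof of Theorem \ref{t:overlap}}

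Rescale so that $1\leq\sigma_{ij}\leq L$ for $i\neq j$. Put $U_i=X_i(1)-X_1(1)$ and, for $i\geq2$,
\[
Y_i=\min_{j<i}\,(U_i-U_j)/\sigma_{ij}.
\]

\emph{Step 1: reduction to one look.} We use the main theorem of \citet{neeman}. It states that if standard normal vectors $\zeta_1,\dots,\zeta_n$ in $\mathbb R^M$ have joint covariance $R\otimes I_M$, where $R$ has nonnegative entries, then $\Pr(\zeta_j\in A_j\text{ for all }j)$ does not decrease when the sets $A_j$ are replaced by parallel half-spaces of the same Gaussian measures.

Fix $i$. For $j<i$, let $\zeta_j$ be the vector of standardized increments of $(X_i-X_j)/\sigma_{ij}$ between successive looks. Then $R_{jl}=(\sigma_{ij}^2+\sigma_{il}^2-\sigma_{jl}^2)/(2\sigma_{ij}\sigma_{il})\geq0$ by (\ref{triangle}). Since $\mu_i\leq\mu_j$, strategy $i$ can beat $j$ only if $\zeta_j$ lies in the null rejection region, which has measure $\alpha$. Therefore
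\[
E(V)\leq\sum_{i\geq2}\Pr(Y_i>z)=\alpha+\sum_{i\geq3}\Pr(Y_i>z).
\]

\emph{Step 2: each remaining term is small.} Let $i\geq3$. Let $a\geq b$ be the two numbers $\sigma_{i1},\sigma_{i2}$, and let $r$ be the correlation of $U_i-U_1$ and $U_i-U_2$. Then $\sigma_{12}^2=a^2+b^2-2abr$, and (\ref{triangle}) gives $ar\leq b$. The function $v\mapsto a^2+v^2-2avr$ increases on $[ar,a]$, so
\[
1\leq\sigma_{12}^2\leq2a^2(1-r)\leq2L^2(1-r).
\]
The sum of the two standardized contrasts thus has variance $2+2r\leq4-L^{-2}$, and it exceeds $2z$ when $Y_i>z$. Hence $\Pr(Y_i>z)\leq\Pb\{z+z/(8L^2)\}$. Discard the terms that are zero, put $s=z-1\geq1$, and define $x_i$ by
\[
\Pr(Y_i>z)=\Pb(x_i+s),\qquad\text{so that}\qquad x_i\geq x_0:=1+z/(8L^2).
\]

\emph{Step 3: few terms can be of a given size.} The variable $Y_i$ is a 1-Lipschitz function of a standard normal vector. By the isoperimetric inequality, $\Pr(Y_i>1)\geq\Pb(x_i)$. If $Y_i>1$, then $U_i$ exceeds each of $U_1=0,U_2,\dots,U_{i-1}$ by more than 1. So, for any $T>0$, at most $T$ indices can satisfy both $Y_i>1$ and $U_i\leq T$.

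We use the elementary inequality
\begin{equation}
\label{shift}
\Pb(x+v)\leq\Pb(x)e^{-vx-v^2/2},\qquad v\geq0 .
\end{equation}
Take $T=L(x+1)$. If $x_i\leq x$, then $\Pr(U_i>T)\leq\Pb(x_i+1)\leq e^{-3/2}\Pb(x_i)$. Taking the expectation of the count above gives
\[
\sum_{i\geq3:\,x_i\leq x}\Pb(x_i)\leq CL(x+1),\qquad C=(1-e^{-3/2})^{-1}.
\]

\emph{Step 4: summation.} By (\ref{shift}) and Step 3,
\begin{align*}
\sum_{i\geq3}\Pb(x_i+s)&\leq e^{-s^2/2}\sum_{i\geq3}\Pb(x_i)\int_{x_i}^\infty se^{-sx}\,dx\\
&\leq CLe^{-s^2/2}\int_{x_0}^\infty se^{-sx}(x+1)\,dx
=CL(x_0+1+1/s)\,e^{-s^2/2-sx_0}.
\end{align*}
Finally, $s^2/2+sx_0=(z^2-1)/2+z(z-1)/(8L^2)$, and $Ce^{1/2}L(x_0+1+1/s)\leq2.2\{3L+z/(8L)\}\leq7L+z$. This proves the inequality. The last assertion follows from $\alpha\sim\phi(z)/z$. $\square$

\begin{thebibliography}{99}

\bibitem[Aronow et~al.(2026)]{aronow}
Aronow, P.~M., Kallus, N. and Lopatto, P. (2026). A positive resolution of the gap-entropy conjecture. arXiv:2609.10529.

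\bibitem[Bakry and Ledoux(1996)]{bl}
Bakry, D. and Ledoux, M. (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Inventiones Mathematicae} 123, 259--281.

\bibitem[Borell(1975)]{borell}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae} 30, 207--216.

\bibitem[de~Heide(2026)]{deheide}
de~Heide, R. (2026). Where does the union bound go? Best-arm identification and strong FWER control. arXiv:2608.19903.

\bibitem[Ertefaie et~al.(2016)]{ertefaie}
Ertefaie, A., Wu, T., Lynch, K.~G. and Nahum-Shani, I. (2016). Identifying a set that contains the best dynamic treatment regimes. \emph{Biostatistics} 17, 135--148.

\bibitem[Garivier and Kaufmann(2016)]{gk}
Garivier, A. and Kaufmann, E. (2016). Optimal best arm identification with fixed confidence. \emph{Conference on Learning Theory}.

\bibitem[Gouet et~al.(2007)]{gouet}
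Gouet, R., L\'opez, F.~J. and Sanz, G. (2007). Asymptotic normality for the counting process of weak records and $\delta$-records in discrete models. \emph{Bernoulli} 13, 754--781.

\bibitem[Gutmann and Maymin(1987)]{gutmann}
Gutmann, S. and Maymin, Z. (1987). Is the selected population the best? \emph{Annals of Statistics} 15, 456--461.

\bibitem[Hung and Fithian(2019)]{hung}
Hung, K. and Fithian, W. (2019). Rank verification for exponential families. \emph{Annals of Statistics} 47, 758--782.

\bibitem[Isaksson and Mossel(2012)]{im}
Isaksson, M. and Mossel, E. (2012). Maximally stable Gaussian partitions with discrete applications. \emph{Israel Journal of Mathematics} 189, 347--396.

\bibitem[Jamieson et~al.(2014)]{jamieson}
Jamieson, K., Malloy, M., Nowak, R. and Bubeck, S. (2014). lil' UCB: an optimal exploration algorithm for multi-armed bandits. \emph{Conference on Learning Theory}.

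\bibitem[Kaufmann and Koolen(2021)]{kk}
Kaufmann, E. and Koolen, W.~M. (2021). Mixture martingales revisited with applications to sequential tests and confidence intervals. \emph{Journal of Machine Learning Research} 22(246), 1--44.

\bibitem[Luedtke and van~der Laan(2016)]{luedtke}
Luedtke, A.~R. and van~der Laan, M.~J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Annals of Statistics} 44, 713--742.

\bibitem[Manschot et~al.(2023)]{manschot}
Manschot, C., Laber, E. and Davidian, M. (2023). Interim monitoring of sequential multiple assignment randomized trials using partial information. \emph{Biometrics} 79; arXiv:2209.06306.

\bibitem[Murphy(2005)]{murphy}
Murphy, S.~A. (2005). An experimental design for the development of adaptive treatment strategies. \emph{Statistics in Medicine} 24, 1455--1481.

\bibitem[Neeman(2014)]{neeman}
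Neeman, J. (2014). A multidimensional version of noise stability. \emph{Electronic Communications in Probability} 19; arXiv:1307.8082.

\bibitem[O'Brien and Fleming(1979)]{obf}
O'Brien, P.~C. and Fleming, T.~R. (1979). A multiple testing procedure for clinical trials. \emph{Biometrics} 35, 549--556.

\bibitem[Pocock(1977)]{pocock}
Pocock, S.~J. (1977). Group sequential methods in the design and analysis of clinical trials. \emph{Biometrika} 64, 191--199.

\bibitem[Revuz and Yor(1999)]{ry}
Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer.

\bibitem[Simchowitz et~al.(2017)]{simchowitz}
Simchowitz, M., Jamieson, K. and Recht, B. (2017). The simulator: understanding adaptive sampling in the moderate-confidence regime. \emph{Conference on Learning Theory}.

\bibitem[Sood(2025)]{sood}
Sood, A. (2025). Powerful rank verification for multivariate Gaussian data with any covariance structure. arXiv:2503.01065.

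\bibitem[Wu et~al.(2021)]{wu}
Wu, L., Wang, J. and Wahed, A.~S. (2021). Interim monitoring in sequential multiple assignment randomized trials. arXiv:2108.01155.

\end{thebibliography}

\end{document}
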